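\documentclass[oneside,final,11pt]{amsart}

\DeclareMathOperator{\LEP}{LEP}
\DeclareMathOperator{\clop}{Clop}
\DeclareMathOperator{\MA}{MA}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[A short proof of the local extension property]{A short proof of the
local extension property for finite height spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Correa and Tausk proved that the clopen algebra of a compact Hausdorff space
of finite height $M$ has the local extension property with constant
$M-\frac12$. We give a short proof of their theorem, with the same constant,
by showing that the constant grows by at most $1$ in the passage from the
derived set of a space to the space itself.
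\end{abstract}

\maketitle

\begin{section}{Introduction}

The aim of this note is to prove, by a direct induction on the height, the
theorem of Correa and Tausk \cite[Theorem~4.1]{CT} that the algebra $\clop(K)$
of clopen subsets of a compact Hausdorff space $K$ of finite height has the
local extension property ($\LEP$). The inductive step consists of two lemmas.
The first (Section~\ref{sec:lifting}) lifts a cofinal collection of finite
algebras from the derived set $K'$ to $K$, and the second
(Section~\ref{sec:measures}) lifts common extensions of measures. The theorem
follows at once (Section~\ref{sec:main}).

Marciszewski and Plebanek \cite{MP} isolated $\LEP$ in their work on the
question of Cabello, Castillo, Kalton, and Yost \cite{CCKY} of whether $c_0$
and $C(K)$ admit a nontrivial twisted sum whenever $K$ is nonmetrizable. They
verified the property for free boolean algebras and for the algebras generated
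by an almost disjoint family and the finite subsets of $\omega$
(\cite[Propositions~4.7 and~4.9]{MP}), and deduced that the answer is negative
under Martin's Axiom ($\MA$) and the negation of the continuum hypothesis.
Under the continuum hypothesis the answer is positive, as shown later by
Avil\'es, Marciszewski, and Plebanek \cite{AMP}.

For spaces of arbitrary finite height, the only earlier proof known to us is
the one in \cite{CT}. It represents $K$ as an iterated generalized
$\Psi$-space, computes the atoms of certain finite subalgebras of $\clop(K)$
and of their pairwise intersections, and then estimates common extensions by
means of point diagrams. We keep two of its ideas. One is to build all the
finite algebras from representatives chosen in advance. The other is to remove
the mass of one layer of atoms at the price of adding $1$ to the constant; in
this respect Lemma~\ref{lem:step} is a counterpart of \cite[Lemma~3.10]{CT}.
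The new point is to regard what is left of the two measures as measures on
$K'$. Their compatibility is then immediate, so the intersection of the two
algebras never has to be computed, and neither the representation of $K$ nor
the point diagrams are needed. Our proof uses no result from \cite{CT} or
\cite{MP}.

\end{section}

\begin{section}{Lifting finite subalgebras}
\label{sec:lifting}

In this section and the next, $K$ is an infinite zero-dimensional compact
Hausdorff space and $K'$ is the set of its nonisolated points. We write
$\langle S\rangle$ for the boolean subalgebra generated by $S$. A collection
of finite subalgebras of a boolean algebra is {\em cofinal\/} if every finite
subalgebra is contained in one of its members.

The map $B\mapsto B\cap K'$ is a homomorphism from $\clop(K)$ to $\clop(K')$.
The image of a subalgebra $\mathcal B$ will be called its {\em trace\/} and
denoted by:
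\[\mathcal B'=\big\{B\cap K':B\in\mathcal B\big\}.\]
This homomorphism is onto, since any $A\in\clop(K')$ is covered by finitely
many clopen subsets of $K$ that miss the closed set $K'\setminus A$. For each
$A\in\clop(K')$ we fix, once and for all, a set $\widehat A\in\clop(K)$ with:
\[\widehat A\cap K'=A.\]
The choice is arbitrary and need not respect the boolean operations.

\begin{defin}\label{def:adapted}
A finite subalgebra $\mathcal B$ of $\clop(K)$ is {\em adapted\/} if:
\begin{itemize}
\item[(a)] $\widehat A\in\mathcal B$, for every $A\in\mathcal B'$;
\item[(b)] every atom of $\mathcal B$ that misses $K'$ is a singleton.
\end{itemize}
\end{defin}

\begin{lem}\label{lem:cofinal}
If $\Omega$ is a cofinal collection of finite subalgebras of $\clop(K')$,
then:
\[\widehat\Omega=\big\{\mathcal B:
\text{$\mathcal B$ is adapted and $\mathcal B'\in\Omega$}\big\}\]
is a cofinal collection of finite subalgebras of $\clop(K)$.
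\end{lem}
\begin{proof}
Given a finite subalgebra $\mathcal C$ of $\clop(K)$, pick
$\mathcal A\in\Omega$ containing $\mathcal C'$. The finite algebra
$\big\langle\mathcal C\cup\{\widehat A:A\in\mathcal A\}\big\rangle$ has trace
$\mathcal A$. Each of its atoms that misses $K'$ is a compact set of isolated
points, hence finite. Splitting these atoms into singletons does not change
the trace, and so it produces a member of $\widehat\Omega$ containing
$\mathcal C$.
\end{proof}

\end{section}

\begin{section}{Lifting common extensions of measures}
\label{sec:measures}

By a {\em measure\/} on a finite boolean algebra we mean a finitely additive
real-valued function $\mu$. Its norm $\Vert\mu\Vert$ is the sum of
$\vert\mu(E)\vert$ over all atoms $E$. The following terminology is taken from
\cite{CT}.

\begin{defin}
Let $\mathcal B_1$ and $\mathcal B_2$ be finite subalgebras of a boolean
algebra. Measures $\mu_1$ on $\mathcal B_1$ and $\mu_2$ on $\mathcal B_2$ are
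{\em compatible\/} when their restrictions to $\mathcal B_1\cap\mathcal B_2$
coincide. We write $c(\mathcal B_1,\mathcal B_2)$ for the infimum of the
numbers $r\ge0$ such that any two compatible measures $\mu_1$, $\mu_2$ extend
to a single measure $\mu$ on $\langle\mathcal B_1\cup\mathcal B_2\rangle$
satisfying $\Vert\mu\Vert\le r(\Vert\mu_1\Vert+\Vert\mu_2\Vert)$.
\end{defin}

Two compatible measures on the same finite algebra $\mathcal A$ are equal,
whence:
\begin{equation}\label{eq:half}
c(\mathcal A,\mathcal A)\le\tfrac12.
\end{equation}

\begin{lem}\label{lem:step}
If $\mathcal B_1$ and $\mathcal B_2$ are adapted subalgebras of $\clop(K)$,
then:
\[c(\mathcal B_1,\mathcal B_2)\le c(\mathcal B_1',\mathcal B_2')+1.\]
\end{lem}
\begin{proof}
Fix $r>c(\mathcal B_1',\mathcal B_2')$ and compatible measures $\mu_1$ on
$\mathcal B_1$ and $\mu_2$ on $\mathcal B_2$. Set
$\mathcal B=\langle\mathcal B_1\cup\mathcal B_2\rangle$, so that
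$\mathcal B'=\langle\mathcal B_1'\cup\mathcal B_2'\rangle$.

For $i=1,2$, let $F_i$ be the union of the atoms of $\mathcal B_i$ that miss
$K'$. By (b), the set $F_i$ is finite and its subsets form the kernel of the
homomorphism $B\mapsto B\cap K'$ from $\mathcal B_i$ onto $\mathcal B_i'$. Let
$\sigma$ be the measure on $\mathcal B$ concentrated on $F_1\cup F_2$ with:
\[\sigma(\{x\})=\mu_i(\{x\}),\quad x\in F_i,\ i=1,2;\]
compatibility makes this unambiguous for $x\in F_1\cap F_2$. The measure
$\mu_i-\sigma\vert_{\mathcal B_i}$ vanishes on all subsets of $F_i$ and
therefore passes to the quotient $\mathcal B_i'$. In other words, there is a
measure $\nu_i$ on $\mathcal B_i'$ such that:
\begin{equation}\label{eq:split}
\mu_i(B)=\sigma(B)+\nu_i(B\cap K'),\quad B\in\mathcal B_i.
\end{equation}
The measures $\nu_1$ and $\nu_2$ are compatible. Indeed, if
$A\in\mathcal B_1'\cap\mathcal B_2'$, then
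$\widehat A\in\mathcal B_1\cap\mathcal B_2$ by (a), and thus:
\[\nu_1(A)=\mu_1(\widehat A)-\sigma(\widehat A)
=\mu_2(\widehat A)-\sigma(\widehat A)=\nu_2(A).\]

To estimate the norms, set $t_i=\sum_{x\in F_i}\vert\mu_i(\{x\})\vert$ and let
$E$ range over the atoms of $\mathcal B_1$ that meet $K'$. These atoms
partition $K\setminus F_1$ and the sets $E\cap K'$ are the atoms of
$\mathcal B_1'$. Since the mass of $\sigma$ outside $F_1$ lies in $F_2$, we
get from \eqref{eq:split} that:
\[\Vert\nu_1\Vert\le\sum_E\vert\mu_1(E)\vert+\sum_E\vert\sigma(E)\vert
\le\Vert\mu_1\Vert-t_1+t_2.\]
Symmetrically, $\Vert\nu_2\Vert\le\Vert\mu_2\Vert-t_2+t_1$. Hence:
\[\Vert\nu_1\Vert+\Vert\nu_2\Vert\le\Vert\mu_1\Vert+\Vert\mu_2\Vert,
\quad\text{while}\quad
\Vert\sigma\Vert\le t_1+t_2\le\Vert\mu_1\Vert+\Vert\mu_2\Vert.\]

Now take a common extension $\nu$ of $\nu_1$ and $\nu_2$ to $\mathcal B'$ with
$\Vert\nu\Vert\le r(\Vert\nu_1\Vert+\Vert\nu_2\Vert)$ and define:
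\[\mu(B)=\sigma(B)+\nu(B\cap K'),\quad B\in\mathcal B.\]
By \eqref{eq:split}, the measure $\mu$ extends both $\mu_1$ and $\mu_2$, and:
\[\Vert\mu\Vert\le\Vert\sigma\Vert+\Vert\nu\Vert
\le(r+1)(\Vert\mu_1\Vert+\Vert\mu_2\Vert).\qedhere\]
\end{proof}

\end{section}

\begin{section}{Main results}
\label{sec:main}

We use the local extension property in the form given in
\cite[Definition~3.2]{CT}.

\begin{defin}
Let $r>0$. A boolean algebra has $\LEP(r)$ if it admits a cofinal collection
$\Omega$ of finite subalgebras such that every uncountable subset of $\Omega$
has two distinct members $\mathcal B_1$, $\mathcal B_2$ with
$c(\mathcal B_1,\mathcal B_2)\le r$. It has $\LEP$ if this holds for some $r$.
\end{defin}

Recall that a space $K$ has {\em finite height $M$\/} if $M$ is the least
natural number for which the $M$-th iterated derived set $K^{(M)}$ is empty.
Such a space is scattered, and compact Hausdorff scattered spaces are
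zero-dimensional.

\begin{teo}[Correa and Tausk]\label{teo:main}
Let $K$ be a nonempty compact Hausdorff space of finite height $M$. There is a
cofinal collection of finite subalgebras of $\clop(K)$ in which any two
members $\mathcal B_1$, $\mathcal B_2$, distinct or not, satisfy
$c(\mathcal B_1,\mathcal B_2)\le M-\frac12$. In particular, $\clop(K)$ has
$\LEP\!\big(M-\frac12\big)$.
\end{teo}
\begin{proof}
We use induction on $M$. If $M=1$, then $K$ is finite and the collection
$\{\clop(K)\}$ works, by \eqref{eq:half}. If $M>1$, then $K$ is infinite and
$K'$ is a compact Hausdorff space of height $M-1$. Let $\Omega$ be the
collection given by the induction hypothesis for $K'$. The collection
$\widehat\Omega$ is cofinal by Lemma~\ref{lem:cofinal} and, for all
$\mathcal B_1,\mathcal B_2\in\widehat\Omega$, Lemma~\ref{lem:step} gives:
\[c(\mathcal B_1,\mathcal B_2)\le c(\mathcal B_1',\mathcal B_2')+1
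\le\big(M-\tfrac32\big)+1=M-\tfrac12.\qedhere\]
\end{proof}

The application to twisted sums is obtained as in \cite[Corollary~4.2]{CT}.

\begin{cor}
Assume $\MA(\kappa)$. Then all twisted sums of $c_0$ and $C(K)$ are trivial
whenever $K$ is a separable compact Hausdorff space of finite height and of
weight at most $\kappa$.
\end{cor}
\begin{proof}
Under $\MA(\kappa)$, this conclusion holds for every separable
zero-dimensional compact Hausdorff space of weight at most $\kappa$ whose
clopen algebra has $\LEP$ (\cite[Theorems~3.4 and~5.1]{MP}; see
\cite[Remark~3.3]{CT} for the comparison between the two formulations of
$\LEP$). Now apply Theorem~\ref{teo:main}.
\end{proof}

\begin{rem}
The two lemmas make no assumption on the height, and they show more generally
that if $K$ is an infinite zero-dimensional compact Hausdorff space and
$\clop(K')$ has $\LEP(r)$, with $r\ge\frac12$, then $\clop(K)$ has
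$\LEP(r+1)$. Indeed, let $\Omega$ witness $\LEP(r)$ for $\clop(K')$. In an
uncountable subset of $\widehat\Omega$, either two distinct members have the
same trace, and \eqref{eq:half} applies, or the traces form an uncountable
subset of $\Omega$. In both cases there are distinct members with
$c(\mathcal B_1',\mathcal B_2')\le r$, and then
$c(\mathcal B_1,\mathcal B_2)\le r+1$ by Lemma~\ref{lem:step}.
\end{rem}

\begin{rem}
The argument also recovers the better constant $M-\frac32$ of
\cite[Remark~4.12]{CT} for separable $K$ of finite height $M\ge2$. Such a
space has only countably many isolated points. Hence, in the notation of the
proofs of Lemma~\ref{lem:step} and Theorem~\ref{teo:main}, every uncountable
subset of $\widehat\Omega$ has distinct members $\mathcal B_1$, $\mathcal B_2$
with $F_1=F_2$. For such a pair $\sigma$ has no mass outside $F_i$, so that
$\Vert\nu_i\Vert=\Vert\mu_i\Vert-\Vert\sigma\Vert$, for $i=1,2$. For any
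$r>M-\frac32$ we have $2r>1$, and the extension $\mu$ satisfies:
\[\Vert\mu\Vert\le\Vert\sigma\Vert
+r\big(\Vert\mu_1\Vert+\Vert\mu_2\Vert-2\Vert\sigma\Vert\big)
\le r(\Vert\mu_1\Vert+\Vert\mu_2\Vert).\]
Thus $c(\mathcal B_1,\mathcal B_2)\le M-\frac32$, and $\clop(K)$ has
$\LEP\!\big(M-\frac32\big)$.
\end{rem}

\end{section}

\end{document}
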